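\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ball}{\mathbb B}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
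\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf LCK manifolds fibred by surfaces}\footnote{{\bf Keywords:}
locally conformally K\"ahler, algebraic reduction, class VII surface,
automorphic plurisubharmonic function, extension of currents.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32J18, 32J15, 32U40.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
Let $M$ be a compact, non-K\"ahler, locally conformally K\"ahler (LCK)
manifold of dimension at least 3, meromorphically fibred by surfaces over a
projective base. We determine which surfaces occur as the general fibre. Up
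to bimeromorphic equivalence, they are all the non-K\"ahler surfaces, with two
exceptions: the Inoue surfaces with $b_2=0$, and the Enoki surfaces which have
no elliptic curve. Nothing is assumed about the singular fibres or about the
existence of an LCK potential. This describes the fibres of the algebraic
reduction of an LCK manifold of algebraic codimension two. It also shows that
an LCK threefold without curves has no non-constant meromorphic functions.
\end{minipage}
}

\tableofcontents

\section{Introduction}

A locally conformally K\"ahler (LCK) structure on a complex manifold $M$ is a
K\"ahler form on a covering of $M$ which the deck transformations multiply by
constants. In this paper $M$ is compact, and the constants are not all equal
to 1. Precise definitions are given in Subsection \ref{ss_lck}.

A basic goal of the subject is a classification of LCK manifolds along the
lines of Kodaira's classification of surfaces. Such a classification begins
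with the algebraic reduction, which is the fibration defined by all
meromorphic functions. The first thing to find out is what its fibres can be.

When the LCK form has a global potential, there is an algebraic model to work
with. Ornea and Verbitsky proved that $M$ then has an LCK form with a positive
potential (\cite{OV2}), and hence, in dimension at least 3, embeds in a Hopf
manifold (\cite{OV1}). Much less is known when there is no potential. Stanciu
showed that an LCK manifold is never a product (\cite{St}). Fibrations by
curves were studied by Angella, Parton and Vuletescu (\cite{APV}), and by
Ornea, Verbitsky and Vuletescu (\cite{OVV2}), who proved that in algebraic
codimension one the algebraic reduction is an isotrivial elliptic fibration.
In algebraic codimension two there are examples of Istrati, Otiman and
Pontecorvo (\cite{IOP}), modelled on Inoue--Hirzebruch surfaces.

We give the complete list of two-dimensional fibres (Theorem \ref{main}). It
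is easy to see that they are non-K\"ahler. Non-K\"ahler surfaces are now
classified (\cite{GSS1,GSS2}), and nearly all of them are LCK, so one could
expect every LCK surface to be a fibre. This is false. The Inoue surfaces with
$b_2=0$ and the Enoki surfaces without an elliptic curve never occur as general
fibres. All the other non-K\"ahler surfaces do occur, in every dimension.

The obstruction is global. For instance, let $S$ be an Inoue surface of type
$S_M$, with the usual coordinates $(w,z)\in\mathbb H\times\C$ on its universal
cover, and let $\Delta$ be a disc with coordinate $t$. Then
\[
\sqrt{-1}\,dz\wedge d\bar z+dd^c\,\frac{(1+|t|^2)^2}{\Im w}
\]
is an LCK form on $S\times\Delta$. Nor can one appeal to the theorem on
products, because a fibration whose smooth fibres are all isomorphic can be
very far from a product near its singular fibres. This is what happens in the
examples of Subsection \ref{ss_kato}.

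The difficulty therefore lies in the singular fibres. In each of the two
exceptional cases we construct, over the smooth locus, a canonical object
which cannot exist over a compact base, and then prove that it extends. For
Inoue surfaces this object is a positive automorphic pluriharmonic function.
Its poles are ruled out by the irrationality of the scaling factors. For Enoki
surfaces it is a closed positive current. We extend it by applying the Koebe
theorem along a suitable component of the singular fibre.

Our theorem falls short of a classification of the total spaces. In
particular, it does not settle for them the conjecture of Ornea and Verbitsky
on the Hodge decomposition (see \cite{Pe}).

\medskip

Section \ref{s_def} contains the definitions, the list of non-K\"ahler
surfaces, and the statement of the main theorem. Section \ref{s_psh} collects
the analytic tools, and Section \ref{s_red} reduces the problem to threefolds.
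Inoue surfaces are excluded in Section \ref{s_inoue}, and Enoki surfaces in
Section \ref{s_enoki}. The remaining surfaces are realized as fibres in
Section \ref{s_ex}.

\section{LCK manifolds and non-K\"ahler surfaces}\label{s_def}

\subsection{LCK forms and weights}\label{ss_lck}

\begin{definition}
A compact connected complex manifold $M$, $\dim_\C M\geq 2$, is {\bf LCK} if it
has a connected Galois covering $\hat M$, with deck group $\Gamma\neq 1$, and a
K\"ahler form $\omega$ on $\hat M$, such that $g^*\omega=\chi(g)\omega$ for an
injective character $\chi:\Gamma\to\R^{>0}$.
\end{definition}

These manifolds are often called strictly LCK. By a theorem of Vaisman, they
admit no K\"ahler metric (see \cite{OV3}).

\begin{definition}
A function or a current $\phi$ on $\hat M$ has {\bf weight} $a\in\C$ if
$g^*\phi=\chi(g)^a\phi$ for all $g\in\Gamma$. Functions of weight $a$ are the
sections of a flat line bundle on $M$, denoted by $L^a$. An {\bf LCK potential}
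is a smooth real function $\phi$ of weight 1 with $dd^c\phi=\omega$.
\end{definition}

We fix a smooth positive function $\rho$ of weight 1.

\begin{remark}\label{weak}
Let $X$ be a compact connected manifold, and $X\to M$ a holomorphic map which
is generically finite onto its image. We denote by $\hat X$ a connected
component of $X\times_M\hat M$, and keep the letters $\omega$, $\rho$, $\chi$,
$L^a$ for the pullbacks. The form $\omega$ on $\hat X$ is closed and
semipositive. It is positive outside of a proper analytic subset, called its
{\bf degeneracy locus}. This is a weak LCK structure in the sense of \cite{APV}.
The {\bf area} of a compact curve in $\hat X$ is the integral of $\omega$ over it.
\end{remark}

\begin{example}\label{kato}
Let $\Ball\subset\C^n$ be a ball, $\pi:\hat\Ball\to\Ball$ a smooth modification
over the origin, and $\sigma:\overline\Ball\to\hat\Ball$ a holomorphic embedding.
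Gluing the two boundary components of $\hat\Ball\setminus\sigma(\Ball)$ by
$\sigma\circ\pi$ gives a compact manifold, called the {\bf Kato manifold} with
{\bf germ} $\pi\circ\sigma$ (\cite{Ka}). It is LCK whenever $\hat\Ball$ is
K\"ahler, for example when $\pi$ is projective (\cite{Bru}, \cite{IOP},
\cite[Theorem 10.3]{IOPR}).
\end{example}

\subsection{The list of non-K\"ahler surfaces}

The following theorem combines Kodaira's classification (\cite{BHPV},
\cite{OVV1}), the theorem of Bogomolov on class VII surfaces with $b_2=0$
(\cite{Te}), the global spherical shell theorem, proved in the recent preprints
\cite{GSS1,GSS2}, and the normal forms of Kato germs (\cite{En,DK,Fa,OT}).

\begin{theorem}\label{class}
A minimal non-K\"ahler compact complex surface is a Hopf surface, an elliptic
surface, an Inoue surface with $b_2=0$, or a Kato surface with $b_2>0$. In the
last case its germ is conjugate to one of the following:
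\begin{enumerate}
\item[(i)] ({\bf Enoki surfaces}) $(\xi,x)\mapsto(c\xi,\ \xi^rx+P(\xi))$, where
$0<|c|<1$, $r=b_2$, and $P$ is a polynomial of degree $<r$;
\item[(ii)] ({\bf Inoue--Hirzebruch surfaces}, including the half Inoue
surfaces) a monomial map $(z,\zeta)\mapsto(z^i\zeta^j,\ z^k\zeta^l)$ with
$il-jk=\pm1$;
\item[(iii)] ({\bf intermediate surfaces})
$(z,\zeta)\mapsto(c\,\zeta^sz+Q(\zeta),\ \zeta^k)$, where $c\neq0$, $s\geq1$,
$k\geq2$, and $Q$ is a polynomial with $Q(0)=0$.
\end{enumerate}
\end{theorem}

We shall need some details about two of these classes.

\begin{example}\label{inoue} (\cite{In})
An {\bf Inoue surface} with $b_2=0$ is a quotient $S=\tilde S/\langle\gamma\rangle$,
where $\tilde S=(\mathbb H\times\C)/N$ and the group $N$ acts on the coordinate
$w\in\mathbb H$ by real translations. One has $b_1(S)=1$. The function $y=\Im w$
is defined on $\tilde S$, and $\gamma^*y=\alpha y$ with $\alpha>1$. The manifold
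$\tilde S$ retracts to any level set $\Sigma$ of $y$. This level set is a
3-torus (type $S_M$) or a Heisenberg nilmanifold (types $S^\pm$). The
characteristic polynomial $p$ of $\gamma$ on $H_1(\Sigma,\Q)$ is irreducible, of
degree 3 or 2 respectively, and $[d^cy]\in H^1(\Sigma,\R)$ is an eigenvector
with eigenvalue $\alpha$.

The surface $S$ contains no curves. Its cotangent bundle is an extension of
two flat line bundles, generated by $dw$ and by $dz$ modulo $dw$. The map
$\gamma$ multiplies these generators by $\alpha$ and by a number of modulus at
most 1.
\end{example}

\begin{example}\label{enoki} (\cite{En,DK})
An Enoki surface $S$ contains a cycle $D$ of $r$ rational curves, and
$\pi_1(D)=\pi_1(S)=\langle\gamma\rangle$. On the universal cover,
$\tilde S\setminus\tilde D=\C^*\times\C$, and $\gamma$ acts by the formula in
Theorem \ref{class} (i). This chart extends to an embedding of
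$\C^2\setminus\{(0,P(0))\}$ in $\tilde S$. The function $\xi$ is holomorphic on
$\tilde S$, with divisor $\tilde D$, and $x$ is meromorphic. The holomorphic
eigenfunctions of $\gamma$ are the constant multiples of the powers of $\xi$.

The surface contains an elliptic curve if and only if $P=0$. It is then called
a {\bf parabolic Inoue surface}; otherwise we call it a {\bf non-parabolic Enoki
surface}. By Enoki's theorem, a minimal class VII surface with $b_2>0$ which has
a non-zero divisor of self-intersection zero is an Enoki surface.
\end{example}

\subsection{The main theorem}

\begin{definition}
A {\bf fibration by surfaces} on an LCK manifold $M$ of dimension $n\geq3$ is a
dominant meromorphic map $f:M\dashrightarrow B$ to a projective manifold of
dimension $n-2$, which on a smooth modification $M'\to M$ becomes holomorphic
with connected fibres. The fibres of $M'\to B$ are denoted by $F_b$.
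\end{definition}

We prove the following.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f:M\dashrightarrow B$ be a fibration by surfaces on an LCK
manifold. Then, for all $b$ outside of a set of measure zero, the minimal model
of $F_b$ is a Hopf surface, a non-K\"ahler elliptic surface, a parabolic Inoue
surface, an Inoue--Hirzebruch surface, or an intermediate surface.
\item[(b)] Conversely, let $S$ be any surface from this list, and $n\geq3$. Then
there is an $n$-dimensional LCK manifold with a fibration over $\PP^{n-2}$
whose general fibre is bimeromorphic to $S$.
\end{enumerate}
\end{theorem}

Part (a) follows from Theorem \ref{class}, Proposition \ref{nonk}, Theorem
\ref{noinoue} and Theorem \ref{noenoki}. Part (b) is proven in Section
\ref{s_ex}. The theorem applies, in particular, to the algebraic reduction of
any LCK manifold of algebraic dimension $n-2>0$. It has the following
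consequence.

\begin{corollary}
Let $M$ be an LCK manifold of dimension $n\geq3$ which contains no compact
curves. Then its algebraic dimension is at most $n-3$.
\end{corollary}

\pf If the algebraic dimension is at least $n-1$, then $M$ is covered by curves.
If it is $n-2$, apply Theorem \ref{main} to the algebraic reduction. A general
fibre is either covered by curves, or contains a connected curve which carries
a finite index subgroup of its fundamental group. By Proposition \ref{nonk},
$\chi$ is non-trivial on such a curve, so its image in $M$ is not a point.
\epf

\section{Plurisubharmonic functions and positive currents}\label{s_psh}

We shall use two known theorems. The first one provides a weak substitute for
the logarithm of a positive LCK potential.

\begin{theorem}\label{go} (Gentili--Otiman, \cite[Theorem 1.1]{GO})
Let $M$ be an LCK manifold. Then there is a plurisubharmonic function
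$u\not\equiv-\infty$ on $\hat M$ such that $g^*u=u+\log\chi(g)$ for all
$g\in\Gamma$.
\end{theorem}

In \cite{GO} this is stated as the pseudoeffectivity of the Bott--Chern class of
$d^c\theta$, where $\theta$ is the Lee form. Since $M$ is compact,
$u-\log\rho$ is bounded from above.

\begin{theorem}\label{ext}
Let $H$ be an irreducible hypersurface in a complex manifold $W$, and $\Theta$ a
closed positive $(1,1)$-current on $W\setminus H$.
\begin{enumerate}
\item[(i)] (Siu, \cite{Si}) If $\Theta$ extends as a closed positive current to a
neighbourhood of one point of $H$, then it extends as a closed positive current
to $W$.
\item[(ii)] (Skoda--El Mir, \cite[Chapter III, \S2]{De}) If $\Theta$ has locally
finite mass near $H$, then its extension by zero is closed.
\end{enumerate}
\end{theorem}

In the next two claims, $X$ is as in Remark \ref{weak}.

\begin{claim}\label{stokes}
Let $\dim_\C X=k$. A plurisubharmonic function $\phi$ of weight $1-k$ on $\hat X$
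is pluriharmonic outside of the degeneracy locus.
\end{claim}

\pf The current $\phi\,\omega^{k-1}$ descends to $X$. Hence the positive measure
$dd^c\phi\wedge\omega^{k-1}=dd^c(\phi\,\omega^{k-1})$ has total mass zero.
\epf

\begin{claim}\label{area}
There is $\delta>0$ such that $\int_A\omega\geq\delta\max_A\rho$ for every
connected compact curve $A\subset\hat X$ of positive area.
\end{claim}

\pf The image of $A$ in $\hat M$ is a connected curve, so we may assume that
$X=M$. Both sides are multiplied by $\chi(g)$ when $A$ is replaced by $gA$. We may
therefore assume that the maximum is attained in a fixed compact set. Now use
Lelong's lower bound for the area of a curve passing through the centre of a
ball.
\epf

\section{Restricting the fibration to a curve}\label{s_red}

Let $f:M\dashrightarrow B$ be a fibration by surfaces. Let $B^\circ\subset B$ be a
dense Zariski open set over which $M'\to B$ is a submersion, and over which no
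fibre lies in the degeneracy locus. The next statement is a version of the
``Lemma on fibrations'' and of Vaisman's theorem (\cite{OPV,APV}).

\begin{proposition}\label{nonk}
For $b\in B^\circ$, the character $\chi$ is non-trivial on $\pi_1(F_b)$, and the
surface $F_b$ is not K\"ahler.
\end{proposition}

\pf Suppose that $\chi$ is trivial on $\pi_1(F_b)$. Then the fibres over
$B^\circ$ lift to compact surfaces in $\hat M'$, and the lifts form a connected
family. They all have the same positive volume $\int\omega^2$. This is impossible,
because $g\in\Gamma$ multiplies the volume by $\chi(g)^2$.

If $F_b$ is K\"ahler, each class in $H^1(F_b,\R)$ is the real part of a
holomorphic 1-form. Then $\hat F_b$ carries a non-constant pluriharmonic function
$h$ such that $e^h$ has weight $-1$. This contradicts Claim \ref{stokes}.
\epf

Given $b\in B^\circ$, choose a smooth connected projective curve $C\subset B$
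through $b$, and set $C^\circ=C\cap B^\circ$. Let $X$ be a resolution of the
closure of the preimage of $C^\circ$ in $M'$, which leaves this preimage
unchanged. Then $X$ is a threefold as in Remark \ref{weak}, with a holomorphic map
$f:X\to C$. We write $X^\circ=f^{-1}(C^\circ)$.

This setting is preserved when we remove finitely many points from $C^\circ$,
blow up $X$ inside the remaining fibres, make a finite base change followed by a
resolution, or pass to a finite unramified covering of $X$ and to the Stein
factorization of $f$. We shall make these changes without changing the notation.

\begin{remark}\label{minimal}
Suppose that the minimal models of all $F_b$, $b\in C^\circ$, have the same
$b_2$. Exceptional curves persist under small deformations and can be contracted
in families (\cite{Ii}), and a non-K\"ahler surface has a unique minimal model.
Hence the minimal models form a smooth family $X'\to C^\circ$. Locally over
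$C^\circ$, the map $X^\circ\to X'$ is a sequence of blow-ups of sections. We denote
by $\omega'$ the direct image of $\omega$ on the corresponding covering of $X'$.
It is a closed positive current of weight 1.
\end{remark}

\section{Inoue surfaces are not fibres}\label{s_inoue}

\begin{theorem}\label{noinoue}
No fibre $F_b$, $b\in B^\circ$, is bimeromorphic to an Inoue surface with $b_2=0$.
\end{theorem}

\pfstep Suppose that one of them is. Among the surfaces of Theorem \ref{class},
Inoue surfaces are the only ones whose fundamental group is solvable and not
virtually nilpotent. Hence all fibres over $B^\circ$ are blown-up Inoue surfaces.
Take $X\to C$ and $X'$ as in Section \ref{s_red}, with $C^\circ\neq C$. Let
$\Gamma$ now denote the deck group of $\hat X$.

We use the notation of Example \ref{inoue}. The covering $\hat X'$ is a fibre
bundle over a covering $\hat C^\circ$ of $C^\circ$. Its fibres are the surfaces
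$\tilde S$, and $\gamma\in\Gamma$ preserves each of them. On a fibre, $y^q$ has
weight $-1$ for some real $q\neq0$. One of the functions $\pm y^q$ is
plurisubharmonic, so Claim \ref{stokes} gives $q=1$. Thus $\chi(\gamma)=\alpha^{-1}$.

The function $y$ is defined on each fibre up to a positive factor. Fix this
factor by the condition
\begin{equation}\label{flux}
\int_\Sigma d^cy\wedge\omega=1,
\end{equation}
where $\Sigma$ is a level set which avoids the blown-up points. We obtain a positive
function $y$ of weight $-1$ on $\hat X'$. The condition \eqref{flux} is
cohomological, so the periods of $d^cy$ on the fibres are locally constant.

We claim that $y$ is pluriharmonic on $\hat X'$. A non-unitary flat line bundle
on $S$ has no sections, because $S$ has neither curves nor holomorphic 1-forms.
By the description of the cotangent bundle, $H^0(S,\Omega^1\otimes L^{-1})$ is
therefore spanned by $dw$. By Grauert's theorem, a generator of this space can be
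chosen holomorphically in $b$. The periods of $dw$ are constant, so $dw$ itself
is holomorphic in $b$. Integrating $dw$ along the fibres, starting from a local
section, and taking the imaginary part, we get a pluriharmonic function of the form
$y_0=y+h(b)$. Then $\gamma^*y_0-y_0=(\alpha-1)y$ is pluriharmonic too.

\step{2} The form $dw\wedge dz$ gives a section of $K_{F_b}\otimes L^a$, for a
suitable $a$ independent of $b$. It vanishes exactly on the exceptional curves.
Since $f_*(K_X\otimes L^a)$ is coherent, these curves lie in a compact divisor
$Z\subset X$ without vertical components. After blowing up, we may assume that
the fibres over $C\setminus C^\circ$ have simple normal crossings, and that none of
their double curves lies in $Z$.

The negative pluriharmonic function $-y$ extends to a plurisubharmonic function
on $\hat X$. The current $dd^c(-y)$ is supported on the fibres over
$C\setminus C^\circ$. Hence, locally,
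\[
y=-\sum_Y m_Y\log|s_Y|+\text{a pluriharmonic function},\qquad m_Y\geq0,
\]
where $Y=\{s_Y=0\}$ runs through the irreducible components of these fibres in
$\hat X$. We shall prove that all $m_Y$ vanish.

Let $V=H_1(\Sigma,\Q)$. The curve $\hat C^\circ$ is homotopy equivalent to a graph,
so we have exact sequences in rational homology
\begin{gather}
V\longrightarrow H_1(\hat X')\longrightarrow H_1(\hat C^\circ)\longrightarrow0,
\label{h1}\\
H_2(\Sigma)\longrightarrow H_2(\hat X')\longrightarrow
H_1(\hat C^\circ,\mathcal V)\longrightarrow0,\label{h2}
\end{gather}
where $\mathcal V$ is the local system with fibre $V$. The first map in
\eqref{h1} is injective, because $V$ is $\gamma$-irreducible and $[d^cy]$ does not
vanish on it. Since $\gamma$ acts trivially on $\hat C^\circ$ and $p(1)\neq0$, there
is a unique $\gamma$-equivariant projection $H_1(\hat X')\to V$. The class
$[d^cy]$ factors through it.

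Let $v_Y\in V$ be the projection of a small loop around $Y$. Up to a universal
non-zero constant, $m_Y$ is the value of $[d^cy]$ on $v_Y$.

\step{3} We show that $v_Y\wedge v_{Y'}=0$ in $\Lambda^2V$ whenever $Y$ meets $Y'$.

Consider the small torus $T=\{|s_Y|=|s_{Y'}|=\varepsilon\}$ in a slice transversal
to $Y\cap Y'$ at a general point. It is disjoint from the preimage of $Z$, and it
bounds in $\hat X$. Therefore the class $[\omega']\in H^2(\hat X',\R)$ vanishes on
$T$ and on all its translates. Let
\[
\kappa:H_2(\hat X')\longrightarrow\Lambda^2H_1(\hat X')\longrightarrow\Lambda^2V
\]
be the map dual to the cup product, followed by the projection. Then
$\kappa[T]=\pm v_Y\wedge v_{Y'}$. The operator $p(\gamma)$ annihilates $\mathcal V$.
By \eqref{h2}, the class $p(\gamma)[T]$ comes from some $e\in H_2(\Sigma,\Q)$, and
\[
p(\gamma)(v_Y\wedge v_{Y'})=\pm\kappa(e).
\]

If $\Sigma$ is a Heisenberg nilmanifold, the cup product on $H^1(\Sigma,\Q)$ is zero,
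and $\kappa(e)=0$. If $\Sigma$ is a torus, then $H_2(\Sigma,\Q)=\Lambda^2V$ is
$\gamma$-irreducible. The functional $[\omega']$ on it is an eigenvector of $\gamma$,
and it is non-zero by \eqref{flux}. Hence it is injective on rational classes.
It vanishes on $e$, so $e=0$.

In both cases $p(\gamma)$ is invertible on $\Lambda^2V$. Indeed, in the first case
$\gamma$ acts there by $\pm1$. In the second case its eigenvalues are the inverses
of the roots of $p$, and the set of roots of an irreducible cubic is not stable
under inversion. This proves that $v_Y\wedge v_{Y'}=0$.

\step{4} Suppose that the union of the $Y$ with $m_Y>0$ is non-empty, and let $K$
be one of its connected components. By Step 3, the vectors $v_Y$, $Y\subset K$, are
rational multiples of each other. The same is then true of the numbers $m_Y$.

Let $g\in\Gamma$ preserve $K$. Since $m_{gY}=\chi(g)^{-1}m_Y$, the number $\chi(g)$ is
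rational. On the other hand, $g$ acts on $V$, preserving the lattice of integral
classes, and $\chi(g)^{-1}$ is one of its eigenvalues. Thus $\chi(g)$ is an algebraic
unit. It follows that $\chi(g)=1$, and $g=1$. The stabilizer of $K$ being trivial,
$K$ is compact.

Choose a compact neighbourhood $U$ of $K$ in $\hat X$ which contains no other poles
of $y$. Then $y$ is bounded on $\partial U$. The maximum principle, applied on the
smooth fibres, shows that $y$ is bounded on $U\cap\hat X^\circ$. This is absurd,
because $y$ has a pole along $K$.

\step{5} We have shown that $y$ is pluriharmonic on all of $\hat X$. Then $y^2$ is a
plurisubharmonic function of weight $-2$ on a threefold, with
$dd^cy^2=2\,dy\wedge d^cy$. This contradicts Claim \ref{stokes}.
\epf

\section{Non-parabolic Enoki surfaces are not general fibres}\label{s_enoki}

\begin{theorem}\label{noenoki}
The set of $b\in B^\circ$ such that $F_b$ is bimeromorphic to a non-parabolic Enoki
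surface has measure zero.
\end{theorem}

The proof takes up this section. We assume throughout that the conclusion is false.
Then $\pi_1(F_b)=\Z$ for all $b\in B^\circ$, so the fibres have no holomorphic
1-forms. Let $\gamma$ be the generator of $\pi_1(F_b)$ for which
$\lambda:=\chi(\gamma)<1$.

\subsection{The eigenvalue is constant}\label{ss_const}

\begin{lemma}\label{const}
After shrinking $B^\circ$, all fibres over $B^\circ$ are blown-up Enoki surfaces with
the same invariants $r$ and $c$. Moreover, $c=\lambda^a$ with $\Re a>0$, and
$H^0(F_b,L^a)=\C\xi$.
\end{lemma}

\pf The set
\[
\cS=\{(b,a)\in B^\circ\times\C\mid H^0(F_b,L^a)\neq0\}
\]
is analytic, and periodic in $\Im a$. Let $s$ be a non-zero section of $L^a$ on $F_b$.
If $\Re a<0$, the function $|s|^{-1/\Re a}$ contradicts Claim \ref{stokes}. If $s$ has
no zeros, then $ds/s=0$, and $\lambda^a=1$. This is the case when $\Re a=0$, by the
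maximum principle. By normal families, it is also the case at all nearby points of
$\cS$. Hence $\cS$ has discrete fibres over $B^\circ$, and $\cS\cap\{\Re a>0\}$ is
closed in $B^\circ\times\C$.

Let $\cS'$ be the union of the components of $\cS\cap\{\Re a>0\}$ which have dimension
$\dim B$. The other components project to a set of measure zero, so $\cS'$ is not
empty. The function
\[
b\mapsto\sup\{-\Re a\mid(b,a)\in\cS'\}
\]
is plurisubharmonic and negative on $B^\circ$. It extends to $B$, and hence it is
constant. By the maximum principle, $a$ is constant on a component of $\cS'$ on which
the supremum is attained. Fix this $a$. For almost all Enoki fibres, it has the
smallest real part among the weights of non-constant eigenfunctions. For these fibres,
$H^0(F_b,L^a)=\C\xi$.

The direct image of $L^a$ on $B$ thus has rank one, and the zeros of the fibrewise
sections form a divisor in $M'$. Over a Zariski open set, the pair formed by $F_b$ and
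this divisor has constant topological type. Each of these fibres has a numerically
trivial effective divisor with rational components, so its minimal model is an Enoki
surface. The weighted dual graph of the divisor determines $r$, and also shows that its
image in the minimal model is reduced.
\epf

Choose $b\in B^\circ$ such that $F_b$ is non-parabolic, and such that the function $u$
of Theorem \ref{go} is not identically $-\infty$ on $\hat F_b$. Form $X\to C$ and $X'$
as in Section \ref{s_red}. We make three reductions.

First, consider the areas of the components of $\{\xi=0\}$ in a lifted fibre. The set of
these numbers does not depend on the lifted fibre, since $\hat X^\circ$ is connected.
Hence it is invariant under the deck group of $\hat X$. Its positive elements form
finitely many $\lambda^\Z$-orbits. There is at least one, for otherwise the cycle would
be mapped to a point of $M$, and $\chi(\gamma)$ would be 1. Therefore
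$\langle\gamma\rangle$ has finite index in the deck group. Passing to a finite covering,
we assume that the two groups are equal. We now write $\tilde X$ instead of $\hat X$.
Its fibres $\tilde F_b$, $b\in C^\circ$, are connected.

Second, by an {\bf exceptional divisor} in $\tilde F_b$ we mean a lift of the total
transform of one of the points blown up in Remark \ref{minimal}. It is connected. The
monodromy over $C^\circ$ permutes the exceptional divisors and the components of
$\{\xi=0\}$. It preserves their areas and commutes with $\gamma$, so it acts through a
finite group on those of positive area. After a base change, we assume that it fixes
each of them.

Third, by semistable reduction (\cite{KKMS}), we assume that all fibres of $X\to C$ are
reduced, with simple normal crossings. Replacing $\gamma$ by a power, we also assume
that $\gamma$ preserves each non-compact irreducible component of each fibre of
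$\tilde X\to C$. This changes $r$ and $c$, but a finite covering of a non-parabolic
Enoki surface is again non-parabolic.

From now on, $\xi$ denotes a local generator of the line bundle $f_*L^a$ on $C$.

\subsection{A normal form with parameters}

Let $U$ be a disc, and $\cA\to U\times\C^*$ a holomorphic bundle of affine lines. It is
trivial, so it has a global affine coordinate $x$. We call two such coordinates
{\bf homotopic} if the linear part of the transition function has winding number zero
on $\C^*$.

\begin{lemma}\label{normal}
Let $\gamma$ be an affine automorphism of $\cA$ which covers the map
$(t,\xi)\mapsto(t,c\xi)$, where $0<|c|<1$. Assume that its linear part has winding number
$r>0$. Then each homotopy class contains a coordinate $x$ such that
\begin{equation}\label{nf}
\gamma^*x=\mu(t)\,\xi^rx+\sum_{j=0}^{r-1}P_j(t)\,\xi^j,
\end{equation}
with $\mu$ and $P_j$ holomorphic, and $\mu$ nowhere zero. This coordinate is unique up
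to multiplication by an invertible function of $t$.
\end{lemma}

\pf Replacing $x$ by $e^hx$ adds $h(t,c\xi)-h(t,\xi)$ to the logarithm of the linear
part. Expanding in Laurent series, we see that the linear part can be brought to the
form $\mu(t)\xi^r$, and that $h$ is unique up to a function of $t$.

Now let $\gamma^*x=\mu\xi^rx+\sum_kq_k\xi^k$. The coordinate $x+\sum_kg_k\xi^k$ satisfies
\eqref{nf} if and only if
\[
g_{k-r}=\mu^{-1}(q_k+c^kg_k)\quad\text{for }k\geq r,\qquad
g_k=c^{-k}(\mu g_{k-r}-q_k)\quad\text{for }k<0.
\]
Since $c^{|k|}\to0$, iterating these relations gives a unique bounded solution. It is
holomorphic in $t$ and satisfies $|g_k|\leq\mathrm{const}\cdot\sup_{|j|\geq|k|}|q_j|$,
locally uniformly in $t$. Hence $\sum g_k\xi^k$ converges on $U\times\C^*$.
\epf

\begin{lemma}\label{affine}
Over a small disc $U\subset C^\circ$, the map
$(f,\xi):\tilde X'\setminus\{\xi=0\}\to U\times\C^*$ is a holomorphic bundle of affine
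lines.
\end{lemma}

\pf Its fibres are copies of $\C$, and we have to show that their affine structures
vary holomorphically. On an Enoki surface $S$, the logarithmic form $d\xi/\xi$ has no
zeros. Its kernel is a line bundle $\cF\subset T_S(-\log D)$. The affine structure is
the partial connection on $\cF$, along $\cF$, for which the meromorphic section
$\partial/\partial x$ is parallel. Near a smooth point of $D$, this section is a power
of $\xi$ times a generator of $\cF$. Hence the connection is holomorphic there, and by
the Hartogs theorem it is holomorphic on $S$.

It is the only such connection, because $H^0(S,\cF^*)=0$. Indeed, a non-zero section
would have the form $g\,dx$, where $g=\xi^kg_0$ and $g_0$ is holomorphic on $\C^2$ and
not divisible by $\xi$. Its invariance means that $g=\xi^r\gamma^*g$, and the right-hand
side has order at least $k+r$ in $\xi$.

Scalar multiples of the partial connections are the sections of an extension of
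$\mathcal O_S$ by $\cF^*$. These extensions form a holomorphic bundle on $X'$, which has
$h^0=1$ on each fibre. By Grauert's theorem, the connection depends holomorphically on
$b$. Integrating it along the leaves gives local holomorphic affine coordinates.
\epf

The normal coordinates of different homotopy classes have vector fields
$\partial/\partial x$ which differ by powers of $\xi$, up to functions of $b$. They are
distinguished by the order of this field along a fixed component of $\{\xi=0\}$. By our
second reduction, we can therefore choose the homotopy class coherently over
$C^\circ$. Fix this choice. Then the function $\mu\xi^r$ depends neither on the normal
coordinate $x$ nor on the generator $\xi$. The $P_j$ do not all vanish identically,
because one of the fibres is non-parabolic.

\subsection{Extension across a singular fibre}

Fix a point of $C\setminus C^\circ$, a small disc $\Delta$ around it with coordinate
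$t$, and a generator $\xi$ over $\Delta$. The fibre $X_0=\{t=0\}$ is reduced, so $\xi$
does not vanish identically on it. Also, $X_0$ is connected and meets $\{\xi=0\}$. Hence
it has a component $Y$ on which $\xi$ has zeros without being identically zero. A lift
$\tilde Y$ of $Y$ carries a non-constant holomorphic function. It is thus non-compact,
and $Y=\tilde Y/\langle\gamma\rangle$.

The divisor of $\xi$ on $Y$ is effective, non-zero and homologically trivial over $\R$.
Therefore $Y$ is not K\"ahler. Let $Y_0$ be its minimal model. Choose a curve
$R\subset Y$ which contains the zeros of $\xi$, the curves contracted in $Y_0$, the
intersection of $Y$ with the other components of $X_0$, and its intersection with the
closure of the degeneracy locus in $X^\circ$. Let $Y^\circ\subset\tilde Y$ be the
complement of the preimage of $R$.

\begin{lemma}\label{root}
On $Y^\circ$ one has $\xi=\eta^m$, where $\eta:Y^\circ\to\C^*$ is a surjective submersion
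with connected fibres, and $\gamma^*\eta$ is a constant multiple of $\eta$. No fibre of
$\eta$ is relatively compact in $\tilde Y$.
\end{lemma}

\pf The function $\xi$ descends to the covering $\tilde Y_0$ of $Y_0$, and still has
zeros. By Enoki's theorem, $Y_0$ is an Enoki, Hopf or elliptic surface. We claim that
$\xi:\tilde Y_0\setminus\{\xi=0\}\to\C^*$ is a locally trivial fibration. For Enoki
surfaces this is clear from Example \ref{enoki}. In the other cases it suffices to find
a holomorphic vector field $v$ on $Y_0$ with $v(\xi)=\xi$. By averaging, we may look for
$v$ on a finite unramified covering. We may thus assume that $Y_0$ is a primary Hopf
surface or a principal elliptic bundle (\cite{OVV1}).

On a Hopf surface, take Poincar\'e--Dulac coordinates, with eigenvalues $\alpha_1$,
$\alpha_2$. The function $\xi$ is a combination of monomials with one and the same
eigenvalue. Hence a multiple of $\sum\log|\alpha_i|\,z_i\,\partial/\partial z_i$ has the
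required property. On an elliptic bundle, take the vertical field $v$. All curves are
fibres, so $v(\xi)/\xi$ has no poles, and is constant. If this constant were zero,
$d\xi/\xi$ would come from a logarithmic form on the base with positive residues. This
is impossible, and the claim follows.

The components of the fibres of $\xi$ form a connected covering of $\C^*$. Its degree $m$
is finite, because $\xi$ has non-zero winding number on a loop around its zero set.
This gives the root $\eta$. The fibres of $\eta$ are closed in $\tilde Y_0$. They are
non-compact, for otherwise $Y_0\setminus\{\xi=0\}$ would be compact.

A fibre cannot be a component of the preimage of a compact curve in $Y_0$: its
stabilizer in $\langle\gamma\rangle$ is trivial, so it would be compact. Hence the
passage to $Y^\circ$ removes only a discrete subset from each fibre.
\epf

Near a point of $Y^\circ$, the root $\eta$ extends to $\tilde X$, and $(t,\eta)$ can be
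completed to a coordinate system $(t,\eta,z)$ with $|z|<1$. We call the discs on which
$t$ and $\eta$ are constant {\bf plaques}. In an arbitrary family of class VII surfaces,
exceptional curves of the nearby fibres can accumulate on $Y^\circ$. The LCK condition
prevents this.

\begin{lemma}\label{away}
Each point of $Y^\circ$ has a neighbourhood in $\tilde X$ which meets no exceptional
divisor of $\tilde F_t$, $t\neq0$.
\end{lemma}

\pfstep Let $\nu=1/\Re a$. We first show that
\begin{equation}\label{uform}
u=\nu\log|\xi|+h(t)\qquad\text{for }t\neq0,
\end{equation}
where $h$ is bounded from above near $t=0$.

Fix $t$, and regard $u$ as a function on the covering of the minimal model. Write
$\gamma^k(\xi,x)=(c^k\xi,x_k)$, so that
$|x_{k+1}|\leq\mathrm{const}\cdot(|c|^{kr}|x_k|+1)$. For fixed $\xi$ and large $|x|$, this
point enters a fixed bounded subset of $\C^2$ after $k=O(\sqrt{\log|x|})$ steps. On that
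subset $u$ is bounded from above. As $\gamma^*u=u+\log\lambda$, we get
$u(\xi,x)\leq O(\sqrt{\log|x|})$. A subharmonic function on $\C$ with such growth is
constant, so $u$ does not depend on $x$.

Then $u-\nu\log|\xi|$ is subharmonic on the elliptic curve $\C^*/c^\Z$. It is therefore
constant, possibly $-\infty$. This gives \eqref{uform}. To bound $h$, evaluate
\eqref{uform} near a point of $Y^\circ$.

\step{2} Suppose that exceptional divisors $e_i\subset\tilde F_{t_i}$, $t_i\neq0$, contain
points converging to $q\in Y^\circ$. The function $\xi$ is constant on $e_i$. Hence $e_i$
contains each plaque that it meets, and by the choice of $R$ it has positive area.
Passing to a subsequence, we may write $e_i=\gamma^{k_i}e(t_i)$. Here $e(b)$,
$b\in C^\circ$, is a single family of exceptional divisors of constant positive area.

The value of $u$ on $e(b)$ is a subharmonic function of $b\in C^\circ$. By \eqref{uform},
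it is not identically $-\infty$. By Claim \ref{area}, it is bounded from above. Hence it
is a finite constant. Now \eqref{uform} shows that $|\xi|$ is bounded away from zero on
$e(t)$, as $t\to0$. The values of $\xi$ on $e_i$ converge to $\xi(q)$, so the integers
$k_i$ are bounded from below. Thus the areas of $e_i$ are bounded, and by Claim
\ref{area} the function $\rho$ is bounded on $\bigcup e_i$.

Following chains of plaques, we see that the $e_i$ accumulate at every point of the
fibre of $\eta$ through $q$. Hence $\rho$ is bounded from above on this fibre. It is also
bounded away from zero there, because $|\xi|\leq\mathrm{const}\cdot\rho^{\Re a}$. The fibre
is then relatively compact, contrary to Lemma \ref{root}.
\epf

\begin{proposition}\label{model}
Pull back the affine bundle of Lemma \ref{affine} to $(\Delta\setminus0)\times\C^*$ by the
substitution $\xi=\eta^m$. The result extends, together with the action of $\gamma$, to an
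affine bundle $\cA\to\Delta\times\C^*$. The current $\omega'$ extends to a closed positive
current on $\cA$.
\end{proposition}

\pf Take coordinates $(t,\eta,z)$ near $q\in Y^\circ$. By Lemma \ref{away}, a plaque with
$t\neq0$ is embedded in the affine line over $(t,\eta)$. Let $x_q$ be the affine coordinate
on this line such that $x_q=0$ and $\partial x_q/\partial z=1$ at $z=0$. On each plaque it
is a normalized univalent function of $z$. The Koebe growth theorem gives
\[
|x_q(t,\eta,z)|\leq\frac{|z|}{(1-|z|)^2}.
\]
Therefore $x_q$ extends holomorphically across $t=0$. By the Hurwitz theorem,
$\partial x_q/\partial z$ has no zeros at $t=0$.

If two charts overlap at a point of $Y^\circ$, then $x_{q'}=Ax_q+A'$, where $A$ and $A'$ are
functions of $(t,\eta)$. Here $A=\partial x_{q'}/\partial x_q$ is holomorphic and invertible
across $t=0$, and so $A'$ is holomorphic there as well. Since the fibres of $\eta$ are
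connected, the same holds for any two points $q$, $q'$ with $\eta(q)=\eta(q')$. The
coordinates $x_q$ thus define an extension $\cA$. The map $\gamma$ permutes the charts, so it
acts on $\cA$.

Finally, $(t,\eta,x_q)$ identifies a neighbourhood of $q$ in $\tilde X$ with an open subset
of $\cA$ which meets the irreducible hypersurface $\{t=0\}$. On this subset $\omega'$ extends
as the smooth form $\omega$. It remains to apply Theorem \ref{ext} (i).
\epf

\subsection{End of the proof of Theorem \ref{noenoki}}

\noindent{\bf Step 1:} Apply Lemma \ref{normal} to $\cA$, with $\eta$ and $mr$ in place of
$\xi$ and $r$. Over a small disc in $\Delta\setminus0$, the pullback of a normal coordinate
$x$ is again normal, because $\sum P_j\eta^{mj}$ has degree $<mr$. By uniqueness, $x$ agrees
with a normal coordinate of $\cA$ up to a factor depending on $t$. We draw two conclusions.
The function $\mu$ is holomorphic and invertible at $t=0$. Also, $x$ can be chosen in such a
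way that it is a coordinate on $\cA$, and then all $P_j$ are holomorphic at $t=0$.

This holds at every point of $C\setminus C^\circ$. Hence $\mu\xi^r$ is a trivialization of
the $r$-th power of $f_*L^a$. After an unramified base change, we may choose a global
generator $\xi$ with $\mu=1$.

\step{2} Let $W=C\times\C^*\times\C^r$, and let $W^\circ$ be its part over $C^\circ$. Define a
map $\Psi:W^\circ\to\tilde X'$ by
\[
\Psi(b,\xi,s_0,\dots,s_{r-1})=\Bigl(b,\ \xi,\ x=\sum_js_jP_j(b)\Bigr).
\]
It is well defined, because a change of the normal coordinate multiplies $x$ and all $P_j$
by the same function of $b$. By \eqref{nf}, $\Psi$ is equivariant for the action
\[
\gamma(b,\xi,(s_j))=\bigl(b,\ c\xi,\ (\xi^rs_j+\xi^j)\bigr)
\]
on $W$. Since the $P_j$ do not all vanish, $\Psi$ is a submersion at a general point. Hence
the closed positive current $\Theta=\Psi^*\omega'$ is defined by pulling back local
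potentials, and $\gamma^*\Theta=\lambda\Theta$.

Near a point of $W\setminus W^\circ$, choose a branch of $\eta=\xi^{1/m}$. By Step 1, $\Psi$
extends there to a holomorphic map to $\cA$. By Proposition \ref{model}, the current
$\Theta$ has locally finite mass near $W\setminus W^\circ$. Extend it by zero. By Theorem
\ref{ext} (ii), we get a closed current on $W$, which still satisfies
$\gamma^*\Theta=\lambda\Theta$.

\step{3} The automorphism $\gamma$ of $W$ is homotopic to the identity, and $\lambda\neq1$.
Therefore $\Theta$ is exact. Let $\tau$ be a non-zero, non-negative, compactly supported form
of top degree on $\C^*\times\C^r$. Since $C$ is compact, its pullback to $W$ is closed and
compactly supported, and $\int_W\Theta\wedge\tau=0$.

However, $\Theta\wedge\tau$ is a positive measure, and it is not zero. Indeed, $\Psi$ sends a
general point to a point near which $\omega'$ is a K\"ahler form, and $\Psi$ is an immersion
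in the direction of $C$. This contradiction proves Theorem \ref{noenoki}.
\epf

\section{Construction of the fibrations}\label{s_ex}

It remains to prove Theorem \ref{main} (b).

\subsection{Kato fibres}\label{ss_kato}

For monomial germs, the construction below is of the kind considered in \cite{IOP,IOPR}.

\begin{proposition}
Let $S$ be a parabolic Inoue, Inoue--Hirzebruch or intermediate surface, and $n\geq3$. Then
there is an LCK Kato manifold $M$ of dimension $n$ whose algebraic reduction is a fibration
over $\PP^{n-2}$ with general fibre bimeromorphic to $S$.
\end{proposition}

\pfstep Let $G$ be the germ of $S$ in its normal form, and $J$ its Jacobian determinant.
There is a monomial $\psi$ and an integer $N\geq1$ such that
\[
\psi\circ G=g\,\psi,\qquad g=\mathrm{const}\cdot J^N.
\]
In the three cases of Theorem \ref{class}, take $\psi=x$ and $N=1$ in (i), where $P=0$;
take $\psi=z\zeta$ and $N=1$ in (ii); and take $\psi=\zeta^{s+k-1}$ and $N=k-1$ in (iii).
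Define a germ at the origin of $\C^2\times\C^{n-2}$ by
\[
\mathbf G(q,v)=(G(q),\ g(q)\,v).
\]
Since $g(0)=0$, all eigenvalues of $d\mathbf G(0)$ have modulus $<1$. Hence $\mathbf G$ is a
contraction of a small ball $\Ball$, for a suitable Hermitian norm.

\step{2} We show that $\mathbf G$ is the germ of an LCK Kato manifold. Write
$G=\pi_1\circ\dots\circ\pi_\ell\circ\sigma$, where the $\pi_i$ are blow-ups of infinitely
near points and $\sigma$ is a local isomorphism. Let $(q_1,q_2)$ be coordinates at the centre
of $\pi_1$. Blow up the ideal $(q_1,q_2)^N+(v_1,\dots,v_{n-2})$, which is supported at one
point. The chart in which $q_2^N$ generates this ideal is smooth, with coordinates
\[
q_1/q_2,\quad q_2,\quad v'=v/q_2^N,
\]
and similarly for $q_1^N$. In these charts the blow-up is given by $\pi_1$ in the first two
variables, and it multiplies $v'$ by the $N$-th power of the Jacobian of $\pi_1$.

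Repeat this at the centres of $\pi_2,\dots,\pi_\ell$, placed in $\{v'=0\}$, and then resolve the
singularities without changing the smooth locus. We get a smooth projective modification
$\Pi$ over the origin. In local coordinates near $(\sigma(0),0)$, it is given by
$\pi_1\circ\dots\circ\pi_\ell$ in the first two variables, and it multiplies the others by the
$N$-th power of the Jacobian of this map, up to a unit. Therefore
$\mathbf G=\Pi\circ\boldsymbol\sigma$, where $\boldsymbol\sigma(q,v)=(\sigma(q),\mathrm{unit}\cdot v)$
is an embedding of a small ball. By Example \ref{kato}, the corresponding Kato manifold $M$ is LCK.

\step{3} The map $(q,v)\mapsto[\psi(q):v_1:\dots:v_{n-2}]$ is $\mathbf G$-invariant, so it defines
a meromorphic map $f:M\dashrightarrow\PP^{n-2}$. Its fibre in $\Ball$ over $b\in\C^{n-2}$ is the
smooth invariant surface $\{v=\psi(q)\,b\}$, on which $\mathbf G$ acts as $G$. The general fibre in
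$M$ is glued from the strict transform of this surface. Its desingularization is given by Kato's
construction with the germ $G$, and hence is bimeromorphic to $S$. Since $S$ has no non-constant
meromorphic functions, $f$ is the algebraic reduction.
\epf

\subsection{Hopf and elliptic fibres}

This case is a standard associated bundle construction. Let $S$ be a Hopf surface or a minimal
non-K\"ahler elliptic surface. Then $S=\tilde S/\langle\gamma\rangle$, where $\tilde S$ is an affine
cone without its vertex and $\gamma$ commutes with the $\C^*$-action. Moreover, $\tilde S$ carries a
positive LCK potential $\phi$ (\cite{Be}, \cite{OV3}). After averaging, we may assume that $\phi$ is
$S^1$-invariant. Set
\[
\tilde M=\bigl((\C^{n-1}\setminus0)\times\tilde S\bigr)/\C^*,\qquad s\cdot(v,q)=(s^{-1}v,\ s\cdot q).
\]
Then $M=\tilde M/\langle\gamma\rangle$ is a holomorphic fibre bundle over $\PP^{n-2}$ with fibre $S$.

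The function $\Phi(v,q)=\phi(|v|\cdot q)$ descends to $\tilde M$, and $\gamma$ multiplies it by the same
constant as $\phi$. In the chart $v=(1,b)$,
\[
\Phi=\phi(q)+\tfrac12|b|^2\,\frac{d}{d\tau}\Big|_{\tau=0}\phi(e^\tau\cdot q)+O(|b|^4).
\]
The derivative is positive, because $\phi(e^\tau\cdot q)$ is a strictly convex function of $\tau$ which
is bounded as $\tau\to-\infty$. Hence $dd^c\Phi>0$ at $b=0$, and by $U(n-1)$-invariance it is positive
everywhere. Thus $\Phi$ is a positive LCK potential on $M$. This completes the proof of Theorem \ref{main}.
\epf

\end{document}
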